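\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathrm e}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf Borg's theorem for generic potentials\\[0.2cm] on an arbitrary metric graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We consider the Sturm--Liouville operator with a smooth complex potential on a compact metric graph with any number of cycles and arbitrary edge lengths. We prove that two spectra, which differ by the condition at one vertex, determine the graph and a generic potential, provided that the potential is known in arbitrarily small neighborhoods of this vertex and of the branching vertices. Genericity is an explicit condition on finitely many numbers, and nothing is required of the lengths. For commensurable lengths, in particular for equilateral graphs, the Taylor series at these vertices suffice for uniqueness. For such lengths we also prove H\"older stability with every exponent less than one.

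\section{Introduction}

The purpose of this paper is to carry Borg's theorem \cite{Borg}, that two spectra determine a potential on an interval, over to metric graphs of arbitrary shape and with arbitrary edge lengths.

On trees, the inverse problem is well understood. Uniqueness was proved by Belishev \cite{Bel}, Brown and Weikard \cite{BW}, and Yurko \cite{Y05}. Avdonin and Kurasov \cite{AK} recovered the tree together with the potential from the Weyl matrix. Bondarenko \cite{B25} proved that Yurko's problem, in which a tree with $b$ boundary vertices requires $b$ spectra, is uniformly stable; see also \cite{CB,Kuz} for stars. Her paper is our starting point. It removes the boundary edges one after another, and it points out that the data are overdetermined.

Removal of edges stops at the cycles. The known results for graphs with cycles use additional measurements or restrict the graph. Yurko \cite{Y10} treats arbitrary graphs by means of Weyl functions obtained by opening the cycles. Kurasov \cite[Ch.~21--23]{Kur} needs enough contact vertices to cut the graph into trees, or varies magnetic fluxes. Avdonin and Edward \cite{AE} handle one cycle with an interior measurement. In the partial inverse problems closest to ours \cite{B21}, the potential is given on entire edges.

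The graph itself is determined by one spectrum if its lengths are rationally independent \cite{GS,KN}. Without this assumption, different graphs can have the same spectral and scattering data \cite{KS,KM}. For commensurable lengths, Kaplun \cite{Kap} has recently described all graphs with a given boundary response; their number can be large.

We show that a generic potential removes the need for any assumption on the lengths. Two spectra then determine both the graph and the potential (Theorem~\ref{thm:main}), whatever the number of edges, cycles and boundary vertices. The a priori information consists of the germs of the potential at the observed vertex and at the branching vertices. Neither this information nor genericity can simply be dropped (Examples~\ref{ex:germ} and~\ref{ex:gen}). For commensurable lengths, we reduce the germs to Taylor series and prove stability (Theorems~\ref{thm:jets} and~\ref{thm:stab}). Unlike \cite{B25}, we work with smooth potentials, and we do not give a reconstruction algorithm.

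For commensurable lengths, the leading high-energy asymptotics is in general degenerate, since many eigenfunctions of the Laplacian vanish at all vertices. We therefore keep all orders of the asymptotics and treat the inverse problem as an algebraic one over a field of formal series. In this field the edges and vertices carry algebraically independent parameters, which may be specialized at will. A theorem on convolution equations, which may be of separate interest, then converts formal uniqueness into exact uniqueness.

Several ingredients are known. The scattering form of the characteristic function is due to Kottos and Smilansky \cite{KoS}, and WKB expansions on graphs appear in \cite{RS}. Genericity in the sense of algebraic independence is borrowed from rigidity theory \cite{Con}. Amenability is a familiar tool for reducing spectral questions to finitely supported solutions; see, e.g., \cite{LV}.

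Sections~\ref{sec:prelim} and~\ref{sec:char} introduce the eigenvalue problems and their characteristic functions. The main results are stated in Section~\ref{sec:main}. Sections~\ref{sec:graph} and~\ref{sec:lin} contain the algebraic part of the proofs, and Section~\ref{sec:proofs} completes them. The theorem on convolution equations is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a compact connected metric graph with the edge set $E\ne\varnothing$ and the lengths $T_e>0$. Loops and multiple edges are allowed. Fix a vertex $v_0$ of any degree, the \emph{root}. We assume that every other vertex has degree $1$ (a \emph{leaf}) or degree at least $3$. The root and the vertices of degree at least $3$ are called \emph{junctions}, and $J$ is their set.

Let $H_v$ be the set of edge ends at $v\in J$, and let $H=\bigcup_{v\in J}H_v$. An end $h\in H$ lies at the junction $v(h)$ and belongs to the edge $e(h)$. An edge is \emph{inner} if it has two ends $h,h'\in H$, and \emph{pendant} if it leads to a leaf. For a function $y$ on $G$, we write $y_h(x)$ for its restriction to $e(h)$, where $x$ is measured from the end $h$. The space $C^\infty(G)$ consists of the complex functions that are smooth on each closed edge, with no conditions at the vertices.

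For $q\in C^\infty(G)$, consider the equation $-y''+qy=\lambda y$ on the edges, with the conditions
\begin{equation}\label{mc}
\begin{gathered}
y=0\ \text{ at the leaves},\qquad y_h(0)=y(v)\quad(h\in H_v,\ v\in J),\\
\partial y(v):=\sum_{h\in H_v}y_h'(0)=0\quad(v\in J\setminus v_0).
\end{gathered}
\end{equation}
The problems $\mathcal L_0$ and $\mathcal L_1$ are obtained by adding $y(v_0)=0$ and $\partial y(v_0)=0$, respectively.

We use the following notation.
\begin{itemize}
\item $\lambda=\rho^2$, and $\|f\|_s:=\|(1+|\rho|)^sf\|_{L_2(\mathbb R)}$ for functions of $\rho$.
\item A tilde marks the objects related to a second pair $(\tilde G,\tilde q)$, and $\hat\alpha:=\alpha-\tilde\alpha$. The $j$-th coordinate vector is $\one_j$.
\item $\mathcal P$ is the set of entire functions of exponential type that are polynomially bounded on $\mathbb R$. By the Paley--Wiener--Schwartz theorem, $k\in\mathcal P$ of type $\tau$ has the form $k(\rho)=\int\check k(x)\E^{i\rho x}dx$ with a distribution $\check k$ supported in $[-\tau,\tau]$.
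\item $\K:=\mathbb C((\rho^{-1}))$ is the field of formal Laurent series. The ring $\mathcal E$ consists of the finite sums $f=\sum_\tau f_\tau\E^{i\rho\tau}$ with $\tau\in\mathbb R$, $f_\tau\in\K$. It has no zero divisors. The set of \emph{frequencies} of $f$ is $\fr f:=\{\tau\colon f_\tau\ne0\}$.
\item A continuous function $f$ on $\mathbb R$ has the \emph{symbol} $f^\sharp\in\mathcal E$ if, for every $n$, it differs by $O(|\rho|^{-n})$ as $\rho\to\pm\infty$ from $f^\sharp$ with all series truncated after $\rho^{-n}$. The symbol is unique, because a nonzero trigonometric sum does not tend to zero. The map $f\mapsto f^\sharp$ respects sums and products.
\end{itemize}

\section{Characteristic functions}\label{sec:char}

On an inner edge, a solution is specified by its Cauchy data at one end. On a pendant edge, it has the form $c_e\psi_e$, where $\psi_e$ vanishes at the leaf and has unit derivative there. This gives $|H|$ unknowns. The conditions \eqref{mc} at the junctions give $|H|-1$ linear equations for them, and the condition at $v_0$ gives the last one.

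The determinants $\Delta_0$ and $\Delta_1$ of the two systems are the characteristic functions of $\mathcal L_0$ and $\mathcal L_1$. They are entire in $\lambda$ of order at most $1/2$. By the \emph{spectrum} of $\mathcal L_j$ we mean the zeros of $\Delta_j$ with their multiplicities. The cofactors of the last row define a solution $u$ that satisfies \eqref{mc} and
\begin{equation}\label{u}
u(v_0)=\Delta_0,\qquad \partial u(v_0)=\Delta_1 .
\end{equation}

Let us compute the symbols. On an edge, the equation $\chi^2=1-\rho^{-2}\bigl(q-\chi^{1/2}(\chi^{-1/2})''\bigr)$ has a unique formal solution $\chi(x)=1-q(x)/(2\rho^2)+\dots$ in powers of $\rho^{-2}$. Its coefficients are polynomials in $q(x),q'(x),\dots$. Put
\[
y_\pm(x)=\chi(x)^{-1/2}\exp\Bigl(\pm i\rho\int_0^x\chi\Bigr),\qquad
F(x)=\begin{pmatrix}y_+&y_-\\ y_+'&y_-'\end{pmatrix},\qquad \det F=-2i\rho .
\]
Then $F(x)$ is a matrix from $GL_2(\K)$ multiplied on the right by $\operatorname{diag}(\E^{i\rho x},\E^{-i\rho x})$. By the classical asymptotics \cite[\S1.4]{Mar}, the matrix that transfers $(y,y')^T$ from $x_1$ to $x_2$ has the symbol $F(x_2)F(x_1)^{-1}$. Define the \emph{phases} $t_e\in\K$ by
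\[
z_e:=\exp\Bigl(i\rho\int_e\chi\Bigr)=t_e\E^{i\rho T_e},\qquad t_e=1+O(\rho^{-1}).
\]

In the coordinate of the end $h$, write a formal solution as $y_h=a_hy_++b_hy_-$. On an inner edge we have $b_h=z_ea_{h'}$ and $b_{h'}=z_ea_h$, and on a pendant edge $b_h=-z_e^2a_h$. We abbreviate these relations to $b=Za$, where $Z$ is a symmetric block diagonal matrix. Next, put
\[
s_h=\chi_h(0)^{1/2},\quad \gamma_v=-\frac1{2i\rho}\sum_{h\in H_v}\frac{\chi_h'(0)}{\chi_h(0)},\quad
d_v=\frac12\Bigl(\gamma_v+\sum_{h\in H_v}s_h^2\Bigr),\quad w_h=\frac{s_h}{\sqrt{d_{v(h)}}}.
\]
These elements of $\K$ depend only on the Taylor series of $q$ at the junctions. Let $W$ be the $H\times J$ matrix whose only nonzero entries are $W_{h,v(h)}=w_h$, and let $\eta_v=\sqrt{d_v}\,y(v)$. Continuity at $v$ means that $a_h+b_h=s_hy(v)$ for $h\in H_v$. Differentiating $y_h$, we obtain
\begin{equation}\label{vert}
a+b=W\eta,\qquad \partial y(v)=2i\rho\sqrt{d_v}\,(\eta-W^Tb)_v .
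\end{equation}

From now on, the letters $a$ and $M$ denote the following objects, with entries in the field of fractions of $\mathcal E$:
\[
S=WW^T-I,\quad \omega=W\one_{v_0},\quad D=\det(I-SZ),\quad a=(I-SZ)^{-1}\omega,\quad M=1+\omega^TZa .
\]
The coefficients of $D$, $Da$ and $DM$ belong to $\mathbb Z[w,t]$. Both $D$ and $DM$ equal $1$ plus terms with positive frequencies.

\begin{lem}\label{lem:symb}
We have $\Delta_1^\sharp=c\,\E^{i\rho\tau}D$ for some $c\in\K\setminus0$, $\tau\in\mathbb R$, and $\Delta_0^\sharp=\Delta_1^\sharp M/(2i\rho d_{v_0})$. The coefficients of $y_+$ and $y_-$ in $u^\sharp$ form the vectors $\kappa a$ and $\kappa Za$, where $0\ne\kappa\in\mathcal E$.
\end{lem}

\begin{proof}
Let $\mathbf a$, $\mathbf b=Z\mathbf a$ be the coefficients of a formal solution. The passage from the original $|H|$ unknowns to $\mathbf a$ has a determinant of the form $c\,\E^{i\rho\tau}$. By \eqref{vert}, the junction conditions of $\mathcal L_1$ are equivalent over $\K$ to $\mathbf a-S\mathbf b=0$. This proves the first formula.

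For $u^\sharp$, the relations \eqref{u} and \eqref{vert} give $\eta-W^T\mathbf b=\kappa\one_{v_0}$ with $\kappa=\Delta_1^\sharp/(2i\rho\sqrt{d_{v_0}})$. Hence $\mathbf a=SZ\mathbf a+\kappa\omega$, so that $\mathbf a=\kappa a$ and $\sqrt{d_{v_0}}\,\Delta_0^\sharp=\eta_{v_0}=\kappa M$.
\end{proof}

Eliminating the coefficients instead of $\eta$, we get a second representation:
\begin{equation}\label{Q}
Q=I-W^TRW,\quad R=Z(I+Z)^{-1},\qquad a=(I+Z)^{-1}WQ^{-1}\one_{v_0},\quad M=(Q^{-1})_{v_0v_0}.
\end{equation}
The blocks of $(I+Z)^{-1}$ and $R$ that correspond to an inner edge are
\begin{equation}\label{blocks}
\frac1{1-z_e^2}\begin{pmatrix}1&-z_e\\-z_e&1\end{pmatrix}
\quad\text{and}\quad
\frac1{1-z_e^2}\begin{pmatrix}-z_e^2&z_e\\z_e&-z_e^2\end{pmatrix}.
\end{equation}
For a pendant edge, only the upper left entries remain.

\begin{defin}\label{def:gen}
A potential $q\in C^\infty(G)$ is \emph{generic} if the numbers
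\[
\int_eq\quad(e\in E),\qquad q_h(0)\quad(h\in H),\qquad \sum_{h\in H_v}q_h'(0)\quad(v\in J)
\]
are algebraically independent over $\mathbb Q$.
\end{defin}

These linear functionals take arbitrary values, and almost every set of values, real or complex, is algebraically independent. Generic potentials form a residual set among both the real and the complex potentials.

\begin{lem}\label{lem:indep}
If $q$ is generic, then the series $w_h$ $(h\in H)$ and $t_e$ $(e\in E)$ are algebraically independent over $\mathbb Q$.
\end{lem}

\begin{proof}
With $\xi=(i\rho)^{-1}$, we have
\[
t_e-1=\tfrac12\xi\int_eq+\dots,\qquad s_h^2-1=\tfrac12\xi^2q_h(0)+\dots,\qquad \gamma_v=-\tfrac14\xi^3\sum_{h\in H_v}q_h'(0)+\dots
\]
If a nonzero rational polynomial vanished at these series, its lowest homogeneous part, with the weights $1,2,3$, would vanish at their leading coefficients. Hence $t_e,s_h^2,\gamma_v$ are independent. Then so are $t_e,s_h^2,d_v$, and therefore $t_e,w_h$.
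\end{proof}

We shall also substitute complex numbers for $w_h$ and $t_e\ne0$. Then $D$, $a$ and $M$ become meromorphic functions of $\rho$, and \eqref{Q} remains valid. The zeros of $1-z_e^2$ are simple and lie on the line $\operatorname{Im}\rho=T_e^{-1}\log|t_e|$. We call this number the \emph{level} of $e$.

\section{Main results and proof strategy}\label{sec:main}

\begin{ip}\label{ip}
Given the spectra of $\mathcal L_0$ and $\mathcal L_1$ and the germs of $q$ at the junctions, find $G$ and $q$.
\end{ip}

Accordingly, we compare pairs $(G,q)$ and $(\tilde G,\tilde q)$ with the same sets $J$, $H_v$ and the same root. The number of edges, their lengths, and the way they connect the junctions may differ. The equality $G=\tilde G$ means that the same pairs of ends form inner edges and that the corresponding inner and pendant edges have equal lengths.

\begin{thm}\label{thm:main}
Let $q\in C^\infty(G)$ be generic, and let $\tilde q\in C^\infty(\tilde G)$ be arbitrary. Suppose that $q_h=\tilde q_h$ near $x=0$ for all $h\in H$, and that $\mathcal L_j$ and $\tilde{\mathcal L}_j$ have the same spectrum for $j=0,1$. Then $G=\tilde G$ and $q=\tilde q$.
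\end{thm}

The lengths are \emph{commensurable} if all their ratios are rational.

\begin{thm}\label{thm:jets}
If the lengths of $G$ are commensurable, then in Theorem~\ref{thm:main} it suffices to assume $q_h^{(n)}(0)=\tilde q_h^{(n)}(0)$ for all $h\in H$ and $n\ge0$, instead of the equality near $x=0$.
\end{thm}

\begin{thm}\label{thm:stab}
Let the lengths of $G$ be commensurable, and let $q$ be generic. Let $\mathcal B\subset C^\infty(G)$ be bounded in every $C^n$-norm and consist of potentials equal to $q$ in a fixed neighborhood of $J$. Then, for every $s\ge0$ and $\theta\in(0,1)$, there is $C=C(G,q,\mathcal B,s,\theta)$ such that
\[
\|q-\tilde q\|_{L_2(G)}\le C\delta^\theta,\qquad \delta:=\|\hat\Delta_0\|_{-s}+\|\hat\Delta_1\|_{-s},\qquad\tilde q\in\mathcal B .
\]
\end{thm}

Two examples of a known kind explain the hypotheses. They are not used in the proofs.

\begin{example}\label{ex:germ}
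Let two pendant edges meet at a junction, and let $q$ be real. The spectra depend on these edges only through the union of their Dirichlet spectra and the sum of their Weyl functions. By the Gelfand--Levitan theory \cite{FY}, one can exchange two atoms of their spectral measures, or redistribute the weight of a common atom. This yields another smooth potential with the same spectra. Thus some a priori information is needed even for generic $q$.
\end{example}

\begin{example}[cf.\ \cite{KM}]\label{ex:gen}
Let $q=0$. Join $v_0$ to $v_1$ by two edges of length $\alpha$, join $v_1$ to $v_2$ by two edges of length $\beta\ne\alpha$, and attach a loop at $v_2$. Splitting functions into even and odd parts under the reflection of the graph shows that both spectra are symmetric in $\alpha$ and $\beta$. Thus the conclusion can fail without genericity.
\end{example}

The proof of Theorem~\ref{thm:main} has three parts. First, the symbols of the characteristic functions determine the graph and the phases (Section~\ref{sec:graph}). Next, the differences of the transfer matrices along the edges satisfy a linear system $Ak=0$. The formal system $A^\sharp f=0$ has no nonzero solutions with admissible frequencies (Section~\ref{sec:lin}). Finally, we conclude that $k=0$ by the following theorem.

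\begin{thm}\label{thm:transfer}
Let $A$ be a matrix with $d$ columns whose entries have symbols, and let $I_1,\dots,I_d$ be bounded open intervals. Suppose that
\begin{equation}\label{formal}
f\in\mathcal E^d,\quad \fr f_j\subset I_j\ \ (j=1,\dots,d),\quad A^\sharp f=0\qquad\Longrightarrow\qquad f=0 .
\end{equation}
Fix compact intervals $I_j'\subset I_j$, and let $k\in\mathcal P^d$.
\begin{enumerate}
\item[(a)] If $\operatorname{supp}\check k_j\subset I_j'$ for all $j$ and $Ak=0$ on $\mathbb R$, then $k=0$.
\end{enumerate}
Suppose in addition that the frequencies of $A^\sharp$ and the endpoints of all $I_j$ lie in $\tau_0\mathbb Z$ for some $\tau_0>0$.
\begin{enumerate}
\item[(b)] If $\check k_j\in C^\infty(\mathbb R)$, $\operatorname{supp}\check k_j\subset\overline{I_j}$ for all $j$, and $Ak=0$, then $k=0$.
\item[(c)] For every integer $s\ge0$ there are $m\geq0$ and $C$ such that $\|k\|_{-m}\le C\|Ak\|_{-s}$ whenever $\operatorname{supp}\check k_j\subset I_j'$ for all $j$.
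\end{enumerate}
\end{thm}

\section{Recovery of the graph and of the phases}\label{sec:graph}

\begin{prop}\label{prop:graph}
Let the entries of $w\in\K^H$ and $t\in\K^E$ be algebraically independent over $\mathbb Q$, and let $\tilde t\in(\K\setminus0)^{\tilde E}$. Suppose that
\begin{equation}\label{eqDM}
D(w,t)=\tilde D(w,\tilde t),\qquad M(w,t)=\tilde M(w,\tilde t).
\end{equation}
Then $G=\tilde G$ and $\tilde t_e^2=t_e^2$ for all $e\in E$.
\end{prop}

\begin{proof}
Suppose that the conclusion fails. Call a solution $\tilde t$ of \eqref{eqDM} \emph{bad} if it violates the conclusion.

\smallskip
\emph{Step 1: complex parameters.} Comparing the coefficients of $D$ and of $DM$ at each frequency, we see that \eqref{eqDM} is a finite system of polynomial equations over $\mathbb Z$ in $(w,t,\tilde t)$. The field $\mathbb Q(w,t,\tilde t)$ can be embedded in $\mathbb C$ so that $(w,t)$ goes to any prescribed algebraically independent point. Fix an algebraically independent complex $t$ with pairwise distinct levels. Then, for almost every $w\in\mathbb C^H$, there is a bad complex solution $\tilde t$ with nonzero entries.

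\smallskip
\emph{Step 2: a holomorphic family of solutions.} The function $D$ is a polynomial of degree at most two in each $z_e$. As $w\to0$, its coefficients tend to those of $\det(I+Z)=\prod_e(1-z_e^2)$. The same holds for $\tilde D$. In particular, for small $w$, the zeros of $D$ lie in a fixed horizontal strip.

We claim that the levels of any solutions $\tilde t$ remain bounded as $w\to0$. Otherwise, along a sequence, the level $l$ of some $f\in\tilde E$ tends to $\pm\infty$. Divide $\tilde D(\rho+il)$ by $\prod_e\max(1,|\tilde z_e(il)|)^2$. A subsequence converges locally uniformly to
\[
\prod_{e\in\tilde E}\bigl(\alpha_e-\beta_e\E^{2i\rho\tilde T_e}\bigr),\qquad \max(|\alpha_e|,|\beta_e|)=1,\quad|\alpha_f|=|\beta_f|=1 .
\]
This function has zeros and does not vanish identically. By Hurwitz's theorem, $\tilde D=D$ has zeros outside the strip, which is impossible.

Every limit point $\tilde t^0$ of solutions therefore has nonzero entries and satisfies
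\begin{equation}\label{prod}
\prod_{f\in\tilde E}(1-\tilde z_f^2)=\prod_{e\in E}(1-z_e^2).
\end{equation}
There are finitely many such points. Indeed, $(\tilde t_f^0)^2$ is determined by a zero $\rho_f$ of $1-\tilde z_f^2$ with $|\operatorname{Re}\rho_f|\le\pi/\tilde T_f$, and the right-hand side has finitely many zeros there.

All zeros of \eqref{prod} are simple. Hence $\rho_f$ extends to a zero $\rho_f(w)$ of $D$, holomorphic in $w$. Every solution of \eqref{eqDM} satisfies $\tilde D(w,\tilde t)|_{\rho=\rho_f(w)}=0$ for $f\in\tilde E$. The Jacobian of this system in $\tilde t$ at $(0,\tilde t^0)$ is diagonal and invertible. Consequently,
\begin{equation}\label{loc}
\text{near $(0,\tilde t^0)$, all solutions lie on one holomorphic graph $\tilde t=\phi(w)$.}
\end{equation}
For one of these finitely many maps, $\phi(w)$ is a bad solution on a set of positive measure. By analyticity, $\phi(w)$ solves \eqref{eqDM} for all small $w$. Below, $\tilde t=\phi(w)$.

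\smallskip
\emph{Step 3: residues.} Let $\rho_*$ be a zero of \eqref{prod}. It belongs to exactly one $e\in E$ and exactly one $f\in\tilde E$. Put $\varsigma=z_e(\rho_*)=\pm1$. Define $\zeta\in\mathbb C^H$ to be $(1,-\varsigma)$ on the ends of $e$ (just $1$ if $e$ is pendant) and zero elsewhere. By \eqref{blocks},
\[
R=R'-\alpha^{-1}\zeta\zeta^T,\qquad\alpha=\frac{2(1-\varsigma z_e)}{\varsigma z_e},
\]
where $R'$ is holomorphic near $\rho_*$ and differs from $R$ only in the block of $e$. Put $Q'=I-W^TR'W$ and $p=W^T\zeta$. Then $Q=Q'+\alpha^{-1}pp^T$, and \eqref{Q} gives
\[
M=(Q'^{-1})_{v_0v_0}-\frac{(Q'^{-1}p)_{v_0}^2}{\alpha+p^TQ'^{-1}p}.
\]
For small $w$, the denominator has one simple zero $\rho(w)$ near $\rho_*$. So the integral of $M$ over a small circle about $\rho_*$ equals $\Phi(w)^2$ times a nonvanishing holomorphic factor, where
\[
\Phi(w)=\sum_{n\ge0}\bigl((W^TR'W)^nW^T\zeta\bigr)_{v_0}\Big|_{\rho=\rho(w)} .
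\]
The same computation applies to $\tilde M$ and $f$. Since $M=\tilde M$, the germs $\Phi$ and $\tilde\Phi$ at $w=0$ differ by a nonvanishing holomorphic factor.

A \emph{walk} to $e$ is a sequence of ends $(h_1,g_1,\dots,h_n,g_n,h_{n+1})$, $n\ge0$, such that
\[
v(h_1)=v_0,\qquad e(g_j)=e(h_j),\qquad v(h_{j+1})=v(g_j),\qquad e(h_{n+1})=e .
\]
It is a \emph{route} if the junctions $v(h_j)$ are distinct and $e(h_j)\ne e$ for $j\le n$. Routes exist for every edge, and we note two facts.
\begin{itemize}
\item[(i)] The ends of any walk to $e$ include those of a route to $e$: stop at the first end of $e$ and erase the closed parts.
\item[(ii)] A walk without repetitions that uses only the ends of a given route is an initial segment of that route. Indeed, the route has one end at $v_0$, two ends at each of its other junctions, and only one end of its last edge.
\end{itemize}
By (ii), a route is determined by its set of ends, which we call a \emph{route set}.

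The function $\Phi$ is a sum over the walks to $e$. Each walk contributes the product of the $w$'s at its ends, multiplied by a holomorphic function. By (i) and (ii), the monomials of the Taylor series of $\Phi$ that are minimal under divisibility are exactly the products over the routes to $e$. Their coefficients are
\begin{equation}\label{coef}
\zeta_{h_{n+1}}\prod_{j=1}^n\frac{z_{e(h_j)}}{1-z_{e(h_j)}^2}\bigg|_{w=0,\ \rho=\rho_*}\ne0 .
\end{equation}
A nonvanishing factor changes neither the minimal monomials nor the ratios of their coefficients. Hence $e$ and $f$ have the same route sets, and the same ratios of the numbers \eqref{coef}.

\smallskip
\emph{Step 4: the graph.} In each graph, a route set determines the edge to which it leads. So $e\mapsto f$ is a well-defined bijection, and $1-z_e^2$ and $1-\tilde z_f^2$ have the same zeros at $w=0$. Thus $\tilde T_f=T_e$ and $\phi_f(0)=\pm t_e$.

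We show by induction on $n$ that $G$ and $\tilde G$ have the same routes as ordered sequences. This is clear for $n=0$. Take a common route with the set $P$ and the last end $h$. By (ii), route sets of size $|P|+2$ containing $P$ exist in $G$ only if $e(h)$ is inner and its other end $h'$ lies at a new junction. In that case they are the sets $P\cup\{h',g\}$ with $g\in H_{v(h')}\setminus h'$. Since $v(h')$ has degree at least $3$, their intersection is $P\cup\{h'\}$. The same description holds in $\tilde G$. So $h'$ is the partner of $h$ in $\tilde G$ as well, and the extended routes coincide.

The ends of an inner edge that is not a loop occur as $(h_j,g_j)$ in some route. The ends of a loop $e$ both occur as last ends of routes to $e$. In either case they are the two ends of $f$. By symmetry, $G$ and $\tilde G$ have the same inner edges, and hence the same pendant ones. Thus $G=\tilde G$ and $f=e$.

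\smallskip
\emph{Step 5: signs.} The functions $D$ and $M$ do not change if we change the sign of $t_e$ on a pendant edge. They also do not change if we choose signs $\varsigma_v$, $v\in J$, and multiply $t_e$ by $\varsigma_{v(h)}\varsigma_{v(h')}$ on all inner edges. Indeed, this conjugates $Z$ by a diagonal matrix that commutes with $S$ and takes $\omega$ to $\pm\omega$. These changes preserve badness. So we may assume that $\phi_e(0)=t_e$ on the pendant edges and on a tree spanning $J$.

For any other edge $e$, take the two routes that reach its ends along the tree. The ratio of their coefficients \eqref{coef} is $-z_e(\rho_*)$ times a quantity depending only on the tree edges. By Step~3, $\phi_e(0)=t_e$. So $\phi(0)=t$. Since $\tilde t=t$ solves \eqref{eqDM} for every $w$, \eqref{loc} gives $\phi\equiv t$. This solution is not bad, a contradiction.
\end{proof}

\section{The formal linear problem}\label{sec:lin}

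\begin{prop}\label{prop:lin}
Let $w,t$ be algebraically independent over $\mathbb Q$, and let $0\le r<\min T_e$. Suppose that
\begin{equation}\label{rel}
\sum_{h\in H}f_ha_h^2+\sum_{e\ \mathrm{inner}}f_e\,a_ha_{h'}=0,\qquad f_h,f_e\in\mathcal E,
\end{equation}
where $h,h'$ in the second sum are the ends of $e$, and
\begin{align*}
&\fr f_h,\ \fr f_{h'}\subset(r,\,2T_e-r),\quad \fr f_e\subset(T_e-r,\,T_e+r)&&\text{for inner edges},\\
&\fr f_h\subset(0,\,4T_e)&&\text{for pendant edges}.
\end{align*}
Then all $f_h$ and $f_e$ vanish.
\end{prop}

\begin{proof}
We must prove the linear independence over $\K$ of any finite family of elements $\E^{i\rho\tau}a_h^2$ and $\E^{i\rho\tau}a_ha_{h'}$ with admissible $\tau$. After multiplication by $D^2$, their coefficients lie in $\mathbb Z[w,t]$. Independence means that some minor of the coefficient matrix is nonzero. As $w,t$ are algebraically independent, it suffices to verify this at one complex point.

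Take $t$ with distinct levels, and choose a tree spanning $J$. Let $n(v)$ be the number of tree edges between $v_0$ and $v$, and let $\Pi_v$ be the product of $z_e/(1-z_e^2)$ over these edges. On each edge $e$, choose an end $h\in H$; on a tree edge, take the one nearer to $v_0$. Put $v_e=v(h)$. Set $w_{h'}=0$ for the other end of every inner edge outside the tree, and let all the remaining $w$'s equal $\eps$.

Then $Q=I-O(\eps^2)$. Its only nonzero off-diagonal entries are $-\eps^2z_e/(1-z_e^2)$, placed along the tree. The Neumann series gives $(Q^{-1}\one_{v_0})_v=\eps^{2n(v)}\bigl(\Pi_v+O(\eps^2)\bigr)$. By \eqref{Q} and \eqref{blocks},
\[
\eps^{-2n(v_e)-1}(a_h,a_{h'})\longrightarrow\frac{\Pi_{v_e}}{1-z_e^2}\,(1,-z_e)\qquad(\eps\to0)
\]
for each $\rho$ at which no $1-z_e^2$ vanishes; for a pendant edge, omit $a_{h'}$. Linear independence of finitely many functions can be tested at finitely many points. So it suffices to prove it for these limits.

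For the limits, \eqref{rel} becomes
\[
\sum_{e\in E}\frac{\Theta_e\,\Pi_{v_e}^2}{(1-z_e^2)^2}=0,
\]
where $\Theta_e=f_h-z_ef_e+z_e^2f_{h'}$ for inner edges and $\Theta_e=f_h$ for pendant ones. The three summands of $\Theta_e$ have their frequencies in disjoint subintervals of $(0,4T_e)$. So it is enough to show that all $\Theta_e$ vanish.

Otherwise, choose $e$ with $\Theta_e\ne0$ and the largest $n(v_e)$. Then $e$ occurs in none of the products $\Pi$ in the nonzero terms. Since the levels are distinct, the other terms are regular at the zeros of $1-z_e^2$, and $\Pi_{v_e}$ is regular and nonzero there. Hence $\Theta_e/(1-z_e^2)^2$ is entire. It is bounded outside small discs about these zeros, and therefore everywhere. It tends to zero as $\operatorname{Im}\rho\to+\infty$. By Liouville's theorem, $\Theta_e=0$, a contradiction.
\end{proof}

\section{Uniqueness and stability}\label{sec:proofs}

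\subsection{Reduction to a linear system}

Assume the hypotheses of Theorem~\ref{thm:main} or~\ref{thm:jets}. Then $\tilde w=w$ and $\tilde d_v=d_v$. By Hadamard's theorem, $\tilde\Delta_j=C_j\Delta_j$ with constants $C_j\ne0$. Apply Lemma~\ref{lem:symb} and compare the terms of lowest frequency. This gives first $D=\tilde D$, and then $C_0=C_1$ and $M=\tilde M$. By Lemma~\ref{lem:indep} and Proposition~\ref{prop:graph}, $G=\tilde G$ and $\tilde t_e=\pm t_e$. Both series start with $1$, so
\begin{equation}\label{same}
G=\tilde G,\qquad\tilde w=w,\qquad\tilde t=t,\qquad\Delta_0\tilde\Delta_1-\Delta_1\tilde\Delta_0=0 .
\end{equation}

Now let $q,\tilde q$ be any potentials on $G$ such that $q_h=\tilde q_h$ on $[0,r]$ for all $h\in H$, where $0\le r<\frac12\min T_e$. For $r=0$, we require equal Taylor series. Write $\langle y,\tilde y\rangle=y\tilde y'-y'\tilde y$. The Wronskian $\langle u_h,\tilde u_h\rangle$ is constant on $[0,r]$. So \eqref{mc} and \eqref{u} give
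\begin{equation}\label{wr}
\sum_{h\in H}\langle u_h,\tilde u_h\rangle(r)=\Delta_0\tilde\Delta_1-\Delta_1\tilde\Delta_0 .
\end{equation}

On an inner edge, use the coordinate of one of its ends $h$, and put $U_e=(u_h,u_h')^T$. Let $X_e$ be the transfer matrix from $r$ to $T_e-r$, and put $k_e=X_e-\tilde X_e$. Since $\det X_e=1$, the two ends contribute
\[
\det\bigl(U_e(r),\tilde U_e(r)\bigr)-\det\bigl(U_e(T_e-r),\tilde U_e(T_e-r)\bigr)=\det\bigl(U_e(T_e-r),\,k_e\tilde U_e(r)\bigr)
\]
to \eqref{wr}. On a pendant edge, $u=c_e\psi_e$, and we put $k_e=\langle\psi_e,\tilde\psi_e\rangle(r)$. Using also $\det X_e=\det\tilde X_e$, we arrive at the system
\begin{equation}\label{sys}
\begin{gathered}
\sum_{e\ \mathrm{inner}}\det\bigl(U_e(T_e-r),\,k_e\tilde U_e(r)\bigr)+\sum_{e\ \mathrm{pendant}}c_e\tilde c_e\,k_e=\Delta_0\tilde\Delta_1-\Delta_1\tilde\Delta_0,\\
\operatorname{tr}\bigl(\operatorname{adj}(X_e+\tilde X_e)\,k_e\bigr)=0\qquad(e\ \text{inner}).
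\end{gathered}
\end{equation}
Write its left-hand side as $Ak$, where the vector $k$ collects the entries of all $k_e$. The entries of $A$ have symbols. The entries of $k_e$ belong to $\mathcal P$ and have type at most $T_e-2r$ for inner edges and $2T_e-2r$ for pendant ones. To them we assign the intervals
\begin{equation}\label{int}
(-T_e+r,\ T_e-r)\quad(e\text{ inner}),\qquad(-2T_e,\ 2T_e)\quad(e\text{ pendant}).
\end{equation}

\begin{lem}\label{lem:formal}
If $q$ is generic and $\tilde t=t$, then $A$ satisfies \eqref{formal} with the intervals \eqref{int}.
\end{lem}

\begin{proof}
Let $f$ be a formal solution, with components $k_e^f$ in place of $k_e$. Consider an inner edge and drop the index $e$. The Taylor series of $q$ and $\tilde q$ agree at $r$ and at $T-r$, the potentials agree outside $(r,T-r)$, and $\tilde t=t$. Hence $\tilde F=F$ at both points, and $X^\sharp=\tilde X^\sharp=F(T-r)F(r)^{-1}$.

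Put $N=F(T-r)^{-1}k^fF(r)$. Then
\[
\fr N_{11}\subset(-\infty,r),\qquad\fr N_{22}\subset(-r,\infty),\qquad\fr N_{21},\ \fr(z^2N_{12})\subset(r,2T-r).
\]
The second equation of \eqref{sys} reads $N_{11}+N_{22}=0$, so $\fr N_{22}\subset(-r,r)$. By Lemma~\ref{lem:symb}, the symbols of $U(T-r)$ and $\tilde U(r)$ are $\kappa F(T-r)(a_h,za_{h'})^T$ and $\tilde\kappa F(r)(a_h,za_{h'})^T$. Thus the edge contributes
\[
-2i\rho\,\kappa\tilde\kappa\,\bigl(N_{21}a_h^2+2zN_{22}\,a_ha_{h'}-z^2N_{12}\,a_{h'}^2\bigr)
\]
to the first equation.

On a pendant edge, $\psi_e^\sharp$ is a nonzero $\K$-multiple of $z_e^{-1}y_+-z_ey_-$, and similarly for $\tilde\psi_e^\sharp$. So this edge contributes a nonzero $\K$-multiple of $\kappa\tilde\kappa\,z_e^2k_e^f\,a_h^2$, where $\fr(z_e^2k_e^f)\subset(0,4T_e)$.

Dividing by $\kappa\tilde\kappa$, we obtain a relation of the form \eqref{rel}. Proposition~\ref{prop:lin} gives $f=0$.
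\end{proof}

It remains to pass from $k_e$ to the potential. Identify with $(0,\ell)$ the part of $e$ on which $q$ and $\tilde q$ may differ; for a pendant edge, let $0$ be the leaf. Let $\psi,\tilde\psi$ be the solutions that vanish at $0$ and have unit derivative there. Then
\[
p_e(\rho):=\int_0^\ell\hat q\,\psi\tilde\psi\,dx=-\langle\psi,\tilde\psi\rangle(\ell).
\]
Up to sign, this is $k_e$ for a pendant edge and $\det(X_e\one_2,k_e\one_2)$ for an inner one. Hence $|p_e|\le C|k_e|$ on $\mathbb R$.

We use Borg's product formula, which follows from the transformation operators \cite[\S1.8]{FY}:
\[
2\rho^2\psi(x)\tilde\psi(x)=1-\cos2\rho x-\int_0^xV(x,y)\cos2\rho y\,dy .
\]
The kernel $V$ is smooth for $0\le y\le x\le\ell$, and it is bounded with all its derivatives when the potentials are. Therefore
\begin{equation}\label{borg}
2\rho^2p_e=\int_0^\ell\hat q-\int_0^\ell g(y)\cos2\rho y\,dy,\qquad g(y)=\hat q(y)+\int_y^\ell V(x,y)\hat q(x)\,dx .
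\end{equation}
If $k_e=0$, then $g=0$, and the Volterra equation gives $\hat q=0$ on $e$.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $r>0$. By \eqref{same} and \eqref{sys}, $Ak=0$. The supports of the entries of $\check k$ are compact subsets of the intervals \eqref{int}. Lemma~\ref{lem:formal} and Theorem~\ref{thm:transfer}(a) give $k=0$. Hence $q=\tilde q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Take $r=0$. Again $Ak=0$. By \eqref{same}, $X_e^\sharp=\tilde X_e^\sharp$ on the inner edges. On a pendant edge, the Cauchy data of $\psi_e^\sharp$ and $\tilde\psi_e^\sharp$ at the junction are proportional. So $k^\sharp=0$, that is, $k$ decreases rapidly on $\mathbb R$. Thus the entries of $\check k$ are smooth and are supported in the closures of the intervals \eqref{int}. The frequencies of $A^\sharp$ are integer combinations of the lengths. Lemma~\ref{lem:formal} and Theorem~\ref{thm:transfer}(b) give $k=0$.
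\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that $\theta>1/2$ and that $\mathcal B$ is closed, hence compact in $C^\infty(G)$. Choose a small $r>0$ commensurable with the lengths. Let $A_0$ be the matrix $A$ for $\tilde q=q$. By Lemma~\ref{lem:formal}, Theorem~\ref{thm:transfer}(c) applies to $A_0$.

Write $\|\hat q\|$ for the norm in $L_2(G)$. Gronwall's inequality yields an exponent $n_0$ such that, for real $\rho$ and $\tilde q\in\mathcal B$,
\[
|A-A_0|+|k|\le C(1+|\rho|)^{n_0}\|\hat q\|,\qquad|\Delta_0|+|\Delta_1|\le C(1+|\rho|)^{n_0}.
\]
The right-hand side of \eqref{sys} equals $\Delta_1\hat\Delta_0-\Delta_0\hat\Delta_1$. Hence $\|A_0k\|_{-s'}\le C(\delta+\|\hat q\|^2)$ for an integer $s'\ge s+2n_0+1$. Consequently, $\|k\|_{-m}\le C(\delta+\|\hat q\|^2)$ for some $m$.

By \eqref{borg}, $\|g\|_{W_2^{-m-2}(0,\ell)}\le C\|k\|_{-m}$ on each edge. The functions $g$ are bounded in every Sobolev norm. So the interpolation inequality for Sobolev spaces and the Volterra equation give
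\[
\|\hat q\|^{1/\theta}\le C\|k\|_{-m}\le C\bigl(\delta+\|\hat q\|^2\bigr).
\]
Since $1/\theta<2$, this proves the estimate when $\|\hat q\|\le c$ for a small $c>0$. On the compact set $\{\tilde q\in\mathcal B\colon\|\hat q\|\ge c\}$, the function $\delta$ is lower semicontinuous, and it is positive by Theorem~\ref{thm:main}. So it is bounded away from zero there, and the estimate holds with a larger constant.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

This appendix proves Theorem~\ref{thm:transfer}. Let $\Sigma$ be the finite set of frequencies of the entries of $A^\sharp$, and let $I'=\bigcup_jI_j'$. Call $x,x'\in\mathbb R$ \emph{adjacent} if $x-x'\in\Sigma-\Sigma$. Call a finite union $\Omega$ of bounded open intervals a \emph{cut} if the adjacency graph on $I'\setminus\Omega$ has only finite components.

\medskip
\emph{Step 1: there are cuts of arbitrarily small measure.} Let $\Gamma\cong\mathbb Z^n$ be the group generated by $\Sigma-\Sigma$. If $\Gamma$ is cyclic, the empty set is a cut. In general, choose $L\notin\mathbb Q\Gamma$ with $I'\subset(-L/2,L/2)$. Then $\Gamma$ acts freely on $\mathbb R/L\mathbb Z$ by translations.

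Fix $\delta_0>0$. Take a cube $\Pi\subset\Gamma$ so large that $\Pi'=\{\gamma\in\Pi\colon\gamma+\Sigma-\Sigma\subset\Pi\}$ omits a proportion less than $\delta_0/(2L)$ of it. The Rokhlin lemma for free measure-preserving $\mathbb Z^n$-actions \cite{KW} provides a measurable set $B$ whose translates $B+\gamma$, $\gamma\in\Pi$, are disjoint and miss a set of measure less than $\delta_0/2$. By inner regularity, we may take $B$ compact. We then enlarge it to a finite union of closed arcs, keeping the translates disjoint.

Let $\Omega\subset(-L/2,L/2)$ correspond to the complement of $B+\Pi'$. Its measure is less than $\delta_0$. By disjointness, the component of a point $b+\gamma$, where $b\in B$ and $\gamma\in\Pi'$, projects injectively into $b+\Pi'$. So $\Omega$ is a cut.

\medskip
\emph{Step 2: an a priori estimate.} We claim that, for every cut $\Omega$, there are integers $\nu\ge\mu\ge1$ such that
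\begin{equation}\label{apr}
\|k\|_\mu\le C\bigl(\|Ak\|_\nu+\|k\|_{\mu-1}+\|\check k\|_{W_2^\nu(\Omega)}\bigr)
\end{equation}
whenever the $\check k_j$ are smooth and supported in $I_j'$.

Fix $j$ and $x_0\in I_j'\setminus\Omega$, and let $P$ be the component of $x_0$. Consider the finite-dimensional $\K$-space of all $f\in\mathcal E^d$ with $\fr f_l\subset P\cap I_l'$ for all $l$. By \eqref{formal}, the map $f\mapsto A^\sharp f$ is injective on it, and its values have frequencies in $P+\Sigma$. So there is a row $Y$ over $\mathcal E$, with frequencies in $x_0-P-\Sigma$, such that $YA^\sharp f$ and $f_j$ have the same coefficient at $\E^{i\rho x_0}$ for all these $f$. Put $c=YA^\sharp-\one_j^T$. Then
\begin{equation}\label{away}
x_0-\tau\notin I_l'\setminus\Omega\qquad\text{for all }\tau\in\fr c_l .
\end{equation}
Indeed, $x=x_0-\tau$ lies in $P+\Sigma-\Sigma$. If $x\in I_l'\setminus\Omega$, then $x\in P\cap I_l'$, and the choice $f=\E^{i\rho x}\one_l$ shows that $\tau\notin\fr c_l$. Since $I_l'\setminus\Omega$ is compact, \eqref{away} persists in a neighborhood $O$ of $x_0$.

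Truncate the series in $Y$ and $c$ at a high order, and multiply by $\rho^\mu$. For every sufficiently large $\mu$, we get
\[
\rho^\mu\one_j^T=Y^*A-c^*+R^*,\qquad|R^*(\rho)|\le C(1+|\rho|)^{\mu-1}\quad(\rho\in\mathbb R),
\]
where $Y^*$ and $c^*$ are exponential sums with polynomial coefficients, and $\fr c_l^*\subset\fr c_l$. Apply this identity to $k$ and invert the Fourier transform. The term $c^*k$ becomes a combination of derivatives of the functions $\check k_l(x-\tau)$. For $x\in O$, the point $x-\tau$ lies in $\Omega$ or outside $I_l'$. Hence $\|\check k_j^{(\mu)}\|_{L_2(O)}$ is bounded by the right-hand side of \eqref{apr} with a large $\nu$. Covering the sets $I_j'\setminus\Omega$ by finitely many such neighborhoods proves the claim.

\medskip
\emph{Step 3: proof of (a).} Suppose that $k\ne0$ and $Ak=0$. We construct large spaces of solutions that are negligible on a cut. Choose $\eps>0$ such that the closed $2\eps$-neighborhood of each $I_j'$ lies in $I_j$. We use Steps~1 and~2 for these larger intervals. After multiplying $k$ by the Fourier transform of a test function supported in $[-\eps,\eps]$, we may assume that $k$ decreases rapidly.

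For a large integer $n$, put $\xi=\eps\rho/(2n)$, and consider the $n$-dimensional space of the functions
\[
f(\rho)=P(\xi)\Bigl(\frac{\sin\xi}{\xi}\Bigr)^{2n}k(\rho),\qquad P\text{ a polynomial of degree}<n .
\]
They satisfy $Af=0$, and the $\check f_j$ are smooth and supported in the larger intervals. We show that, for large $n$,
\begin{equation}\label{bern}
\|\rho^pf\|_0\le\Lambda^p\|f\|_0,\qquad0\le p\le n,\qquad\Lambda:=200n/\eps .
\end{equation}

Normalize $\max_{[-1,1]}|P|=1$. Then $|P(\xi)|\le(2|\xi|)^n$ for real $|\xi|\ge1$, so that
\[
\|\rho^nf\|_0\le(4n/\eps)^n\|k\|_0 .
\]
For a lower bound, we use three estimates on $-1\le\xi\le1$.
\begin{itemize}
\item By the Remez inequality \cite[\S5.1]{BE}, $|P|\ge8^{-n}$ on a set of measure at least $1$.
\item $(\sin\xi/\xi)^{2n}\ge2^{-n}$.
\item A nonzero entry $k_j$ is of exponential type and is bounded on $\mathbb R$. So $\int(1+\rho^2)^{-1}\log^-|k_j|\,d\rho<\infty$ \cite[Ch.~III]{Koo}, and $\int_{-x}^x\log^-|k_j|\,d\rho=o(x^2)$. Hence $|k|\ge\E^{-n}$ outside a set of values of $\xi$ of measure $o(1)$.
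\end{itemize}
Thus $\|f\|_0\ge(16\E)^{-n}$ for large $n$. Since $64\E<200$, we obtain \eqref{bern} for $p=n$. The other cases follow by H\"older's inequality. In particular, $\sup|\check f^{(p)}|\le C\Lambda^{p+1}\|f\|_0$ for $p<n$.

Fix a cut $\Omega$ of measure less than $\eps/(4000d)$, and the corresponding $\mu,\nu$. Put $p=\lfloor\sqrt n\rfloor$. Divide $\Omega$ into at most $2\E\Lambda|\Omega|/p+C$ intervals of length at most $p/(2\E\Lambda)$. Require $\check f$ and its first $p-1$ derivatives to vanish at one point of each interval. The number of these linear conditions is at most $d\,(2\E\Lambda|\Omega|+Cp)\le n/2$. Under them, Taylor's formula gives, for $l\le\nu$,
\[
\sup_\Omega|\check f^{(l)}|\le\frac{(p/(2\E\Lambda))^{p-l}}{(p-l)!}\,C\Lambda^{p+1}\|f\|_0\le C\Lambda^{\nu+1}2^{-p}\|f\|_0=o(1)\|f\|_0 .
\]
So \eqref{apr} yields $\|f\|_\mu\le C\|f\|_{\mu-1}$ on a space of dimension at least $n/2$, with $C$ independent of $n$. All $\check f$ are supported in a fixed compact set. By Rellich's theorem, the dimensions of such spaces are bounded. This contradiction proves (a).

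\medskip
\emph{Step 4: proof of (b).} Let $O\subset I_j$ be an open interval between two consecutive points of $\tau_0\mathbb Z$, and let $x_0\in O$. Repeat Step~2 with $P=(x_0+\tau_0\mathbb Z)\cap\bigcup_lI_l$, and with $I_l$ in place of both $I_l'$ and $I_l'\setminus\Omega$. Every $\tau\in\fr c_l$ now lies in $\tau_0\mathbb Z$ and satisfies $x_0-\tau\notin I_l$. So the whole interval $O-\tau$ misses $\overline{I_l}$.

Therefore every solution $k$ as in (b) satisfies $\|\check k_j^{(\mu)}\|_{L_2(O)}\le C\|k\|_{\mu-1}$. As $\check k$ is smooth, summation over $O$ and $j$ gives $\|k\|_\mu\le C\|k\|_{\mu-1}$. So these solutions form a finite-dimensional space. This space is invariant under multiplication by $\rho$, which has no eigenvectors. Hence it is zero.

\medskip
\emph{Step 5: proof of (c).} Enlarge the intervals $I_j'$ slightly within $I_j$. The empty set is a cut, so $\|k\|_\mu\le C(\|Ak\|_\nu+\|k\|_{\mu-1})$ for smooth $\check k$. The last term can be dropped. Otherwise, a sequence with $\|k\|_\mu=1$ and $\|Ak\|_\nu\to0$ would, by Rellich's theorem, have a nonzero limit point solving $Ak=0$, contrary to (a).

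For a general $k$, apply the resulting estimate to
\[
k(\rho)\Bigl(\frac{1-\E^{i\eps(\rho+i)}}{\rho+i}\Bigr)^{\nu+s}\varphi(\rho/n).
\]
Here $\eps>0$ is small, and $\varphi$ is the Fourier transform of a nonnegative test function with integral $1$. On $\mathbb R$, the modulus of the middle factor is comparable to $(1+|\rho|)^{-\nu-s}$. Letting $n\to\infty$ and using Fatou's lemma, we get $\|k\|_{\mu-\nu-s}\le C\|Ak\|_{-s}$. \qed

\end{document}
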